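\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Mcg}{Mcg}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\Hg}{\mathcal{H}_g}
\newcommand{\Tg}{\mathcal{T}_g}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Measurable Rigidity for Handlebody and Twist Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the handlebody group of genus $g\geq 3$ is measurably
  rigid in the mapping class group. Over any probability measure
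  preserving action, a cocycle into the genus $g$ mapping class group
  with amenable kernel is cohomologous to the inclusion. This holds as
  well for the twist group, and for every subgroup containing a power
  of each meridian twist. No other surface of complexity at most $3g-3$
  can serve as the target of such a cocycle.

  In genus two, rigidity already fails for automorphisms of the twist
  group.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $V$ be a handlebody of genus $g$ with boundary $\Sigma_g$. The
mapping classes which extend over $V$ form the \emph{handlebody group}
$\Hg<\Mcg(\Sigma_g)$, and the Dehn twists about meridians generate the
\emph{twist group} $\Tg<\Hg$. A superscript $\pm$ indicates that
orientation reversing classes are allowed. For $g\geq3$, Hensel
\cite{Hen} proved that an injection of a finite index subgroup of $\Hg$
or $\Tg$ into $\Mcg(\Sigma_g)$ is conjugation by an element of
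$\Mcg^\pm(\Sigma_g)$.

\smallskip
A homomorphism defined on a finite index subgroup amounts to a cocycle
over a finite set. For lattices, the passage from finite sets to
arbitrary probability spaces leads from Margulis' superrigidity theorem
to that of Zimmer \cite{Zim}. In this article we take the same step for
Hensel's theorem.

Suppose that a countable group $\Gamma$ acts on a standard probability
space $(X,\mu)$, preserving $\mu$. The action need not be free or
ergodic. A \emph{cocycle} into a countable group $G$ is a measurable map
$\alpha:\Gamma\times X\to G$ with
$\alpha(\gamma\gamma',x)=\alpha(\gamma,\gamma'x)\alpha(\gamma',x)$.
Its \emph{kernel} is the measured groupoid
$\{(\gamma,x):\alpha(\gamma,x)=1\}$. We replace injectivity by the
condition that the kernel is amenable, which includes trivial and
finite kernels. The groups we can treat are the following.

\begin{definition}
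  A subgroup $\Gamma<\Hg^\pm$ is \emph{meridional} if it contains a
  nontrivial power of the Dehn twist about each meridian. The exponent
  may depend on the meridian.
\end{definition}

Finite index subgroups of $\Hg$ and of $\Tg$ are meridional. A surface
$S$ of genus $h$ with $n$ punctures has \emph{complexity}
$\xi(S)=3h-3+n$.

\begin{theorem}[Rigidity]\label{thm:main}
  Let $g\geq3$, let $\Gamma<\Hg^\pm$ be meridional, and let $S$ be a
  connected orientable hyperbolic surface of finite type with
  $\xi(S)\leq3g-3$. Suppose that $\alpha:\Gamma\times X\to\Mcg^\pm(S)$
  is a cocycle with amenable kernel.

  Then $S$ is homeomorphic to $\Sigma_g$. Once the two are identified,
  there is an essentially unique measurable map
  $\phi:X\to\Mcg^\pm(\Sigma_g)$ such that
  \[ \alpha(\gamma,x)=\phi(\gamma x)\,\gamma\,\phi(x)^{-1} \]
  for all $\gamma\in\Gamma$ and almost all $x\in X$.
\end{theorem}

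No integrability is assumed. When $X$ is a point, we recover both
rigidity theorems of \cite{Hen}.

A group $\Gamma$ \emph{measurably embeds} in a group $\Lambda$ if the
two have commuting free measure preserving actions on a standard
measure space, both with measurable fundamental domains, and that of
$\Lambda$ has finite positive measure. If both domains have finite
measure, this is a \emph{measure equivalence}.
Theorem~\ref{thm:main} determines all subgroups of the mapping class
group in which a meridional group measurably embeds.

\begin{corollary}\label{cor:subgroups}
  Let $g\geq3$, let $\Gamma<\Hg^\pm$ be meridional, and let
  $\Lambda<\Mcg^\pm(\Sigma_g)$ be arbitrary. Then $\Gamma$ measurably
  embeds in $\Lambda$ if and only if a finite index subgroup of
  $\Gamma$ is conjugate into $\Lambda$. If $\Lambda<\Hg^\pm$, the
  conjugating element lies in $\Hg^\pm$.
\end{corollary}

For example, let $Q,Q'$ be subgroups of $\Out(\pi_1V)=\Out(F_g)$. The
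preimage of $Q$ in $\Hg^\pm$ measurably embeds in that of $Q'$ exactly
if $Q$ is virtually conjugate into $Q'$. We also obtain rigidity for
maps between orbit equivalence relations.

\begin{corollary}\label{cor:orbits}
  Let $g\geq3$. Suppose that a meridional group $\Gamma$ acts freely
  on $(X,\mu)$ preserving $\mu$, and that $\Mcg^\pm(\Sigma_g)$ acts
  freely on a standard Borel space $X'$. If a countable-to-one Borel
  map $f:X\to X'$ sends orbits into orbits, then there is a
  $\Gamma$--equivariant measurable map $f'$ such that $f(x)$ and
  $f'(x)$ lie in the same orbit for almost all $x$.
\end{corollary}

Measurable rigidity for mapping class groups begins with Kida
\cite{Kid1,Kid2}, who proved that their self measure equivalences come
from conjugations. This was extended to Torelli groups, Johnson kernels
and surface braid groups by Chifan--Kida \cite{CK}. Hensel--Horbez
\cite{HH} treated the handlebody group, and their work gives the case of
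Theorem~\ref{thm:main} in which $\alpha$ comes from a measure
equivalence of $\Hg$ with itself. These proofs recognize stabilizers by
intrinsic properties, and use that a measure equivalence can be
inverted.

The closest result on embeddings is due to Gurieva \cite{Gur}: in
complexity at least two, a measurable embedding of a mapping class
group into itself is a measure equivalence. Her proof starts from a
product of free groups which is as large as the target allows. In
$\Mcg(\Sigma_g)$ such a product has $\lfloor(3g-2)/2\rfloor$ factors,
whereas meridian twists provide only $g-1$. We therefore need a
different count. It also gives the following statement, which for
$\Gamma=\Mcg(\Sigma_g)$ recovers the cocycle rigidity behind
\cite{Kid2,Gur} for closed surfaces of genus at least three.

\begin{theorem}\label{thm:alltwists}
  Theorem~\ref{thm:main} also holds for every subgroup
  $\Gamma<\Mcg^\pm(\Sigma_g)$ which contains a nontrivial power of each
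  Dehn twist.
\end{theorem}

\bigskip
The assumption on the genus in Theorem~\ref{thm:main} is optimal.

\begin{theorem}[Flexibility]\label{thm:flexible}
  The twist group $\mathcal T_2$ has an automorphism which does not
  agree with conjugation by an element of $\Mcg^\pm(\Sigma_2)$ on any
  finite index subgroup.
\end{theorem}

Some bound on the target is needed as well, since lifting to a double
cover embeds a finite index subgroup of $\Hg$ into a mapping class
group of complexity $6g-6$. We do not know whether
Theorem~\ref{thm:main} remains true for $3g-3<\xi(S)<6g-6$.

\subsection*{Methods of Proof}
As in \cite{Hen}, we follow Ivanov's strategy \cite{Iva2}: match twists
with twists, realize the resulting map on curves by a homeomorphism,
and compare. The first step usually relies on ranks of Abelian
subgroups. These are of no use here, since all infinite countable
Abelian groups are measure equivalent.

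In Section~\ref{sec:pieces} we use Kida's canonical reduction systems
\cite{Kid1} to attach a support in $S$ to each subgroup of $\Gamma$ and
each point of $X$. We single out the \emph{large} pieces of a support
and prove two facts about them. A subgroup commuting with $A$ avoids
the large pieces of $A$. A free generator of a rank two free subgroup
of $A$ enters a large piece of $A$, at almost every point. Arguments
of this kind, based on invariant measures at infinity, go back to Adams
\cite{Ada}; compare also \cite{MS,Kid2,HH,Gur}.

\smallskip
Section~\ref{sec:disks} contains the count. In a suitable pants
decomposition by meridians, each curve lies in a four-holed sphere
missed by all the others. By the two facts, its support has a member
which belongs to no other curve of the decomposition. These $3g-3$
members leave no room for anything else in $S$. We deduce that the
supports define a superinjective map on the disk graph, to which a
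theorem of Hensel applies.

\smallskip
The rigidity results are derived in Section~\ref{sec:rigidity}, and
Theorem~\ref{thm:flexible} is proved in Section~\ref{sec:flexible}.

\section{Preliminaries}\label{sec:prelim}

Curves are isotopy classes of essential, non-peripheral simple closed
curves, and $\cC(Y)$ is the set of curves of a surface $Y$. Two curves
\emph{cross} if their geometric intersection number is positive.
Complementary components of multicurves are regarded as punctured
surfaces, and we call their punctures \emph{holes}. Null sets are
ignored throughout.

\subsection{Subsurfaces and laminations}
A \emph{domain} in $S$ is a curve, or a complementary component of a
(possibly empty) multicurve which has positive complexity. A domain
\emph{lies in} a subsurface $Y$ if it is a curve of $Y$ or a
subsurface of $Y$, possibly $Y$ itself. The boundary curves of $Y$ are
disjoint from $Y$, and do not lie in it. By choosing one curve in each
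domain, we see that
\begin{equation}\label{eq:count}
  \text{$S$ contains at most $\xi(S)$ distinct, pairwise disjoint domains.}
\end{equation}

\begin{proposition}[Ivanov \cite{Iva1}]\label{prop:pure}
  There is a finite index subgroup $\Mcg_0(S)<\Mcg(S)$ whose elements
  $\psi$ have the following properties. If $\psi$ permutes a finite
  set of curves, it fixes each of them. If $\psi$ preserves a
  multicurve, it preserves each complementary component, and induces
  on it the identity or a class of infinite order.
\end{proposition}

If $a$ and $b$ cross, then $T_a^m,T_b^n$ freely generate a free group
whenever $|m|,|n|\geq2$. If $i(a,b)\geq2$, this holds for all nonzero
$m,n$; see \cite[Chapter~3]{FM}.

We write $\EL(Y)$ for the space of minimal filling laminations on $Y$,
which is the Gromov boundary of its curve graph. A measured lamination
with positive intersection with every curve has its support in
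$\EL(Y)$. Two such measured laminations with zero intersection have the
same support.

\subsection{Amenability}
Our reference is \cite{AR}. Amenability passes to measured
subgroupoids. A groupoid is amenable if its base can be partitioned
into countably many sets on which its restrictions are amenable. A
Borel action is \emph{universally amenable} if it is amenable for every
quasi-invariant measure. This property is preserved by finite products
of actions, by restriction to subgroups, and by pulling back along a
homomorphism with amenable kernel.

\begin{theorem}[Hamenst\"adt \cite{Ham}, Kida \cite{Kid1}]\label{thm:amenable}
  If $\xi(Y)>0$, then the action of $\Mcg(Y)$ on $\EL(Y)$ is
  universally amenable.
\end{theorem}

The hypothesis on the kernel enters only through the next lemma, a
variant of an argument in \cite{Kid2}. For a subgroup $A<\Gamma$ and a
set $U\subset X$, an \emph{$A$--return} to $U$ is a pair $(a,x)$ with
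$a\in A$ and $x,ax\in U$.

\begin{lemma}\label{lem:free}
  Let $\alpha:\Gamma\times X\to G$ have amenable kernel, let
  $s,t\in\Gamma$ freely generate a free group, and let $U\subset X$
  have positive measure. Suppose that $\alpha$ maps all
  $\langle s\rangle$--returns and $\langle t\rangle$--returns to $U$
  into a subgroup $D<G$, which acts universally amenably on a standard
  Borel space $\Delta$.

  Then there is no measurable map $\nu:U\to\Prob(\Delta)$ with
  $\nu_{ax}=\alpha(a,x)\nu_x$ for all these returns. In particular,
  $D$ is not Abelian.
\end{lemma}
\begin{proof}
  The first return maps of $s$ and $t$ define a measure preserving
  action of the free group $F_2$ on $U$. A nontrivial reduced word in
  the return maps is given at each point by a nontrivial reduced word
  in $s,t$. Hence $F_2\ltimes U$ is a subgroupoid of
  $\Gamma\ltimes X$, and $\alpha$ restricts to a cocycle
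  $\beta:F_2\times U\to D$ with amenable kernel.

  Let $F_2$ act on $U\times D$ by $w(x,d)=(wx,\beta(w,x)d)$. The
  groupoid of this action restricts to the kernel of $\beta$ on each
  $U\times\{d\}$. The action is therefore amenable, and there is an
  equivariant unital positive map
  $\ell^\infty(F_2)\to L^\infty(U\times D)$.

  Suppose that $\nu$ exists. Choose a quasi-invariant measure on
  $\Delta$ with respect to which $\int\nu_x\,d\mu$ is absolutely
  continuous. Amenability gives Borel maps $m_n:\Delta\to\Prob(D)$ with
  $\|m_n(d\zeta)-d\,m_n(\zeta)\|_1\to0$ for all $d$ and almost all
  $\zeta$. The functions
  \[ (x,d)\mapsto\frac1{\mu(U)}\int_\Delta m_n(\zeta)(d)\,d\nu_x(\zeta) \]
  are probability densities on $U\times D$. By dominated convergence
  they are asymptotically $F_2$--invariant in $L^1$. Thus
  $L^\infty(U\times D)$ has an invariant mean, and so does
  $\ell^\infty(F_2)$, which is absurd. For the last claim, take
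  $\Delta$ to be a point.
\end{proof}

\subsection{Meridians}
We abbreviate $\Sigma=\Sigma_g$, and assume $g\geq3$ until
Section~\ref{sec:flexible}. A \emph{meridian} is a curve bounding a
disk in $V$. A \emph{cut system} is a multicurve with $g$ components
and connected complement. If it consists of meridians, it is a
\emph{reduced disk system}.

The following facts are standard; see \cite{Hen,HH}. Every meridian is
disjoint from a reduced disk system. Any two reduced disk systems are
joined by a sequence of such systems in which consecutive ones are
disjoint. Let $Y$ be a complementary component of a multicurve of
meridians. If $Y$ is planar, all of its curves are meridians, and
otherwise it contains a nonseparating meridian. If $Y$ is a four-holed
sphere, we call it a \emph{block}.

Meridians have algebraic intersection number zero. Hence crossing
meridians intersect at least twice, and a one-holed torus contains at
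most one meridian. A meridian $e$ is \emph{special} if it bounds a
one-holed torus; the meridian in that torus is then denoted by $c_e$.
All other meridians are \emph{ordinary}.

For a pants decomposition $P$ by meridians and $c\in P$, let $W(P,c)$
be the complementary component of $P\setminus\{c\}$ which contains $c$.
It is a block unless $c=c_e$ for a special $e\in P$.

\begin{lemma}\label{lem:complete}
  Any multicurve of meridians can be completed to a pants
  decomposition by adding ordinary meridians.
\end{lemma}
\begin{proof}
  It suffices to find an ordinary meridian in each complementary
  component $Y$ of positive complexity. We may assume that $Y$ is
  planar, and choose a block $W\subset Y$. If two boundary circles of
  $W$ are joined in the complement of $W$, then a curve separating
  them in $W$ is nonseparating in $\Sigma$. Otherwise $W$ has four
  complementary components, all of positive genus. Every curve of $W$
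  then has genus at least two on both sides.
\end{proof}

Recall that the extended mapping class group of a sphere with at least
five holes acts faithfully on its curves.

\begin{lemma}[{cf.\ \cite[Section~5]{Hen}}]\label{lem:faithful}
  An element of $\Mcg^\pm(\Sigma)$ which fixes every meridian is
  trivial.
\end{lemma}
\begin{proof}
  Such an element fixes a reduced disk system $C$ and all curves of
  the $2g$--holed sphere $\Sigma-C$. It is therefore a multitwist about
  $C$. Each curve of $C$ is crossed by a meridian, so all exponents
  vanish.
\end{proof}

A map between sets of curves is \emph{superinjective} if two curves
cross exactly when their images do. We use the following cases of three
combinatorial rigidity theorems. Homeomorphisms may reverse the
orientation.

\begin{theorem}\label{thm:combinatorial}
  Each of the following maps is induced by a homeomorphism.
  \begin{enumerate}[i)]
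  \item \textup{(Shackleton \cite{Sha})} An injective map
    $\cC(Y)\to\cC(Y')$ preserving disjointness, where $Y$ is a sphere
    with at least six holes, and $Y'$ is a connected orientable surface
    with at least one hole and $\xi(Y')=\xi(Y)$.
  \item \textup{(Hensel \cite[Section~4]{Hen}, using \cite{KS})} A
    superinjective map from the set of meridians to $\cC(\Sigma)$.
  \item \textup{(Irmak \cite{Irm})} A superinjective map from the set
    of nonseparating curves of $\Sigma$ to itself.
  \end{enumerate}
\end{theorem}

\section{Large and Small Pieces}\label{sec:pieces}

In this section $\Gamma$ is any countable group, and
$\alpha:\Gamma\times X\to\Mcg_0(S)$ is a cocycle with amenable kernel.
We first recall Kida's canonical reduction system \cite{Kid1} in a form
which suits our purpose.

Let $A<\Gamma$. An \emph{$A$--family} is a measurable map $E$ from $X$
to the finite subsets of $\cC(S)$ such that $E(ax)=\alpha(a,x)E(x)$ for
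all $a\in A$. The union of two $A$--families is an $A$--family. By
exhaustion there is an increasing sequence $E_n$ of $A$--families whose
union $I_A$ contains every $A$--family almost everywhere. Let $C_A(x)$
be the multicurve formed by those curves of $I_A(x)$ which cross no
curve of $I_A(x)$.

\begin{definition}
  A component $Y$ of $S-C_A(x)$ is a \emph{piece} of $A$ at $x$ if
  $\xi(Y)>0$ and no curve of $I_A(x)$ lies in $Y$. The other components
  are \emph{inactive}. The \emph{support} $\sigma_A(x)$ is the set of
  domains consisting of the pieces and the curves of $C_A(x)$.
\end{definition}

The construction is natural: for every $\gamma\in\Gamma$ we have
\begin{equation}\label{eq:natural}
  \sigma_{\gamma A\gamma^{-1}}(\gamma x)=\alpha(\gamma,x)\,\sigma_A(x).
\end{equation}

The pairs $(x,Y)$, where $Y$ is a piece of $A$ at $x$, form a space of
finite measure for the product of $\mu$ with the counting measure. The
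group $A$ acts on it and preserves this measure. By exhaustion, there
is a largest invariant subset which carries an $A$--equivariant
measurable field of probability measures $\nu_{x,Y}\in\Prob(\EL(Y))$.
We call $Y$ \emph{small} at $x$ if $(x,Y)$ belongs to this subset, and
\emph{large} otherwise.

\begin{lemma}\label{lem:returns}
  Every set of positive measure contains a set $U$ of positive measure
  with the following properties. The multicurve $C_A(x)$ and the types
  (inactive, small or large) of its complementary components are
  constant on $U$. For every $A$--return $(a,x)$ to $U$, the class
  $\alpha(a,x)$ preserves $C_A(x)$ and induces the identity on each
  inactive component.
\end{lemma}
\begin{proof}
  The boundary of the subsurface filled by $I_A(x)$ defines an
  $A$--family, and it crosses no curve of $I_A(x)$. It is thus
  contained in $C_A(x)$. Hence each inactive component of positive
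  complexity is filled by curves of $I_A(x)$, and so by curves of
  $E_n(x)$ for large $n$.

  There are only countably many possibilities for all of these data.
  We may therefore choose $n$ and $U$ so that $C_A(x)$, the types and
  $E_n(x)$ are constant on $U$, and so that $E_n(x)$ has this filling
  property. For a return $(a,x)$, the class $\alpha(a,x)$ preserves
  $C_A(x)$ and $E_n(x)$. It induces a class of finite order on each
  inactive component, and Proposition~\ref{prop:pure} applies.
\end{proof}

\begin{proposition}\label{prop:commute}
  Suppose that $A,B<\Gamma$ commute. Then, for almost every $x$,
  \begin{enumerate}[i)]
  \item distinct members of $\sigma_A(x)\cup\sigma_B(x)$ are disjoint;
  \item no member of $\sigma_B(x)$ lies in a large piece of $A$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  By \eqref{eq:natural}, $C_B$ is an $A$--family. Its curves therefore
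  neither cross $C_A$ nor lie in a piece of $A$. The same holds with
  $A$ and $B$ exchanged. Thus $C_A\cup C_B$ is a multicurve, and the
  pieces of both groups are among its complementary components. This
  proves i). For ii) it remains to show that a common piece of $A$ and
  $B$ is small for $A$.

  Fix a surface $Y_0$, and let $Z$ be the set of pairs $(x,Y)$ in which
  $Y$ is a common piece homeomorphic to $Y_0$. It is invariant under
  $A\times B$. We may assume that it has positive measure, which we
  normalize to a probability measure $m$. Identifying each of the
  countably many possible $Y$ with $Y_0$, we obtain a cocycle
  \[ \beta:(A\times B)\times Z\to\Mcg(Y_0). \]

  \smallskip
  We first use $B$ to produce measures at infinity. The representation
  of $B$ on $L^2(Z\times\cC(Y_0))$ has no nonzero invariant vector, as
  a level set of such a vector would give a $B$--family with curves
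  lying in pieces of $B$. Fix a curve $y$ of $Y_0$. The closed convex
  hull of the orbit of $1_{Z\times\{y\}}$ then contains $0$, because
  its point of least norm is invariant. Pairing with $1_{Z\times K}$,
  we find probability measures $p_n$ on $B$ such that
  \begin{equation}\label{eq:escape}
    (p_n\times m)\{(b,z):\beta(b,z)y\in K\}\longrightarrow0
  \end{equation}
  for every finite set $K\subset\cC(Y_0)$.

  Let $(T,d)$ be the Teichm\"uller space of $Y_0$, with base point $o$
  and Thurston compactification $\overline T=T\cup\PML$. Put
  $q(b,z)=\beta(b,z)^{-1}o$. After passing to a subsequence, the laws
  of $(z,q(b,z))$ under $p_n\times m$ converge in the weak-$*$ topology
  of $L^1(Z,C(\overline T))^*$. The limit is a measurable field of
  probability measures $\eta_z$ on $\overline T$. By \eqref{eq:escape}
  and properness of the action on $T$, they are carried by $\PML$.

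  \smallskip
  Next we compare $\eta_z$ and $\eta_{az}$ for a fixed $a\in A$. Since
  $a$ commutes with every $b\in B$,
  \[ q'(b,z):=\beta(a,z)^{-1}q(b,az)=\beta(b,z)^{-1}\beta(a,bz)^{-1}o. \]
  Hence $d(q(b,z),q'(b,z))=d(o,\beta(a,bz)o)$. As $b$ preserves $m$,
  the law of this distance under $p_n\times m$ does not depend on $n$.
  A subsequential limit of the laws of $(z,q,q')$ therefore gives
  couplings of $\eta_z$ with $\beta(a,z)^{-1}\eta_{az}$ which are
  carried by
  \[ \bigcup_{R\in\mathbb N}\overline{\{(u,u')\in T\times T:d(u,u')\leq R\}}. \]
  Let $(\lambda,\lambda')\in\PML^2$ belong to this union. By Wolpert's
  inequality, the hyperbolic length functions of two points at distance
  at most $R$ agree up to a factor $e^{2R}$. So $i(\lambda,\cdot)$ and
  $i(\lambda',\cdot)$ agree up to a bounded factor on curves, and by
  continuity on measured laminations. In particular $\lambda$ and
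  $\lambda'$ have zero intersection with the same curves, and with
  each other.

  Define $\theta(\lambda)$ to be the support of $\lambda$ if $\lambda$
  has positive intersection with every curve. Otherwise, the curves
  having zero intersection with $\lambda$ fill a proper subsurface, and
  we let $\theta(\lambda)$ be its boundary, a nonempty multicurve of
  $Y_0$. The map $\theta$ is Borel and equivariant, and we have just
  seen that $\theta(\lambda)=\theta(\lambda')$. Consequently the field
  $\theta_*\eta_z$ is $A$--equivariant.

  If this field gave positive mass to the countable set of multicurves,
  then the multicurves of largest mass would define an $A$--family with
  curves lying in pieces of $A$. This is impossible. So the field is
  carried by $\EL(Y_0)$, and the pieces in $Z$ are small for $A$.
\end{proof}

The second result of this section goes in the opposite direction. It is
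important that it holds almost everywhere, since we will apply it to
many subgroups at the same point.

\begin{proposition}\label{prop:enter}
  Suppose that $s,t\in A$ freely generate a free group. Then, for
  almost every $x$, some member of $\sigma_{\langle t\rangle}(x)$ lies
  in a large piece of $A$.
\end{proposition}
\begin{proof}
  Assume that the set $N$ on which this fails has positive measure. By
  Poincar\'e recurrence there is $k\geq1$ with $\mu(N\cap s^kN)>0$. Put
  $t'=s^kts^{-k}$, and note that $t,t'$ freely generate a free group.
  By \eqref{eq:natural}, at points of $N\cap s^kN$ no member of
  $\sigma_{\langle t\rangle}$ or $\sigma_{\langle t'\rangle}$ lies in a
  large piece of $A$. Choose $U\subset N\cap s^kN$ which satisfies
  Lemma~\ref{lem:returns} for $A$, $\langle t\rangle$ and
  $\langle t'\rangle$. We drop the point $x\in U$ from the notation.

  Let $Y$ be a large piece of $A$. We have
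  $\partial Y\subset I_A\subset I_{\langle t\rangle}$, so
  $C_{\langle t\rangle}$ does not cross $\partial Y$. It has no curve
  lying in $Y$ either, and thus $Y$ is contained in a component $Y'$
  of $S-C_{\langle t\rangle}$. If $Y'$ were a piece of
  $\langle t\rangle$, no curve of $\partial Y$ could lie in it. This
  would give $Y'=Y$, which is excluded. So $Y'$ is inactive, and
  $\langle t\rangle$--returns induce the identity on $Y$. The same is
  true for $t'$.

  Let $Y_1,\dots,Y_r$ be the small pieces of $A$, where possibly $r=0$.
  Let $D<\Mcg_0(S)$ consist of the classes which preserve $C_A$ and
  induce the identity on all other complementary components. We have
  shown that $\alpha$ maps the returns of $\langle t\rangle$ and
  $\langle t'\rangle$ into $D$. The kernel of $D\to\prod\Mcg(Y_i)$
  consists of multitwists about $C_A$. By Theorem~\ref{thm:amenable},
  $D$ therefore acts universally amenably on $\prod\EL(Y_i)$. The
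  equivariant field $x\mapsto\bigotimes\nu_{x,Y_i}$ now contradicts
  Lemma~\ref{lem:free}.
\end{proof}

\section{Rigidity of Supports on the Disk Graph}\label{sec:disks}

This section is purely topological. We extend
Theorem~\ref{thm:combinatorial}~ii) to maps which send a meridian to a
set of domains in a possibly different surface.

\begin{theorem}\label{thm:supports}
  Let $g\geq3$ and $\xi(S)\leq3g-3$. Suppose that sets $\sigma(c)$ and
  $\cF(W)$ of domains in $S$ are given for all meridians $c$ and all
  blocks $W$, with the following properties.
  \begin{enumerate}[(a)]
  \item If $a,b$ are disjoint or equal, then distinct members of
    $\sigma(a)\cup\sigma(b)$ are disjoint.
  \item If $c$ lies in $W$, then $\sigma(c)\cap\cF(W)\neq\emptyset$.
  \item If $c$ is disjoint from $W$, then
    $\sigma(c)\cap\cF(W)=\emptyset$.
  \item If $a,b$ cross and $\sigma(a),\sigma(b)$ consist of curves,
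    then a curve of $\sigma(a)$ crosses a curve of $\sigma(b)$.
  \end{enumerate}
  Then there is a homeomorphism $\phi:\Sigma\to S$, unique up to
  isotopy, such that $\sigma(c)=\{\phi(c)\}$ for ordinary $c$ and
  $\sigma(e)\setminus\sigma(c_e)=\{\phi(e)\}$ for special $e$.
\end{theorem}
\begin{proof}
  We construct a map $\iota$ on meridians in several steps.
\begin{description}
\item[Ordinary meridians map to single domains]
  Let $P$ be a pants decomposition by ordinary meridians. For each
  $c\in P$, the surface $W(P,c)$ is a block, so by (b) there is a
  domain $\iota(c)\in\sigma(c)\cap\cF(W(P,c))$. By (c), it does not
  belong to $\sigma(b)$ for any other $b\in P$. We thus have $3g-3$
  distinct domains. By (a) and \eqref{eq:count}, we get $\xi(S)=3g-3$,
  and $\bigcup_{c\in P}\sigma(c)$ has no further members. Hence
  $\sigma(c)=\{\iota(c)\}$. By Lemma~\ref{lem:complete}, this defines
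  $\iota$ on all ordinary meridians, and $\iota$ is injective on every
  multicurve of ordinary meridians.

\item[These domains are curves]
  Keep $P$, and suppose that $\iota(c)$ is a subsurface. It is proper,
  so it has a boundary curve $y$. This curve is disjoint from all
  members of $\iota(P)$. By \eqref{eq:count}, we have $y=\iota(b)$ for
  some $b\in P\setminus\{c\}$.

  Twisting $b$ about another curve of $W(P,b)$ gives an ordinary
  meridian $b'$ which crosses $b$. Replace $b$ by $b'$ in $P$. The
  curve $y$ is again the image of a curve of the new decomposition,
  and this curve can only be $b'$. But $\iota(b)=\iota(b')=y$
  contradicts (d). So $\iota$ maps ordinary meridians to curves. By (a)
  and (d), it is superinjective on them.

\item[Special meridians map to curves]
  Let $e$ be special. Complete $\{e,c_e\}$ to a pants decomposition $P$
  by adding ordinary meridians. Since $g\geq3$, the surface $W(P,b)$ is
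  a block for all $b\neq c_e$. Choose
  $\kappa\in\sigma(e)\cap\cF(W(P,e))$. By (c), it differs from the
  $3g-4$ curves of $\iota(P\setminus\{e\})$. By \eqref{eq:count}, any
  other member of $\sigma(e)$ is one of these curves, and by (b) and
  (c) it can only be $\iota(c_e)$. Hence
  $\sigma(e)\setminus\sigma(c_e)=\{\kappa\}$, and we put
  $\iota(e)=\kappa$.

  Suppose that $\kappa$ is a subsurface. Its boundary curves belong to
  $\iota(P\setminus\{e\})$, and the exchange argument of the previous
  step excludes all of them except $\iota(c_e)$. So $\kappa$ is a
  component of $S-\iota(c_e)$. Complete $P\setminus\{e\}$ by an
  ordinary meridian $e'$. The image is a pants decomposition of $S$,
  which forces $\iota(e')$ to lie in $\kappa$.

  Now choose a reduced disk system $C\subset P$. It contains $c_e$ and
  does not contain $e$. Pick $b\in P\setminus(C\cup\{e\})$. Applying a
  high power of a pseudo-Anosov map supported on $\Sigma-C$ to $e'$, we
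  get an ordinary meridian $u$ which is disjoint from $c_e$ and crosses
  both $e'$ and $b$. Then $\iota(u)$ lies in $\kappa$ and crosses
  $\iota(b)$. This is a contradiction, since $\iota(b)$ is disjoint
  from $\kappa$.

\item[Complements of reduced disk systems]
  Let $C$ be a reduced disk system, and $Y=\Sigma-C$. If a special
  meridian $e$ lies in $Y$, then $c_e\in C$. For every curve $a$ of $Y$
  we therefore have $\sigma(a)\subset\{\iota(a)\}\cup\iota(C)$. By (a)
  and (d), $\iota$ is superinjective on $\cC(Y)$. It is then injective
  there, as distinct curves of $Y$ are crossed by different sets of
  curves.

  Any two curves of $Y$ are crossed by a third, so all of their images
  lie in one component $Y'$ of $S-\iota(C)$. We have
  \[ 2g-3=\xi(Y)\leq\xi(Y')\leq\xi(S)-g=2g-3. \]
  By Theorem~\ref{thm:combinatorial}~i), a homeomorphism
  $\phi_C:Y\to Y'$ induces $\iota$ on $\cC(Y)$.

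\item[The target is closed of genus $g$]
  Let $c\in C$, and let $c^+,c^-$ be the corresponding holes of $Y$, in
  either order. We claim that $\phi_C(c^-)$ is a side of $\iota(c)$.
  Choose a curve $a$ of $Y$ which cuts off a pair of pants containing
  $c^+$ and a side of another curve of $C$. Let $Y_0$ be the other
  component of $Y-a$. Then $C_1=(C\setminus\{c\})\cup\{a\}$ is a
  reduced disk system, and $Y_0$ is also obtained from $\Sigma-C_1$ by
  cutting off a pair of pants along $c$.

  Both $\phi_C$ and $\phi_{C_1}$ map $Y_0$ to the subsurface filled by
  $\iota(\cC(Y_0))$, and they agree on $\cC(Y_0)$. As $Y_0$ is a sphere
  with $2g-1\geq5$ holes, they agree on its holes. Since $\phi_{C_1}$
  maps the curve $c$ to $\iota(c)$, the claim follows.

  The holes of $Y'$ are thus the $2g$ sides of $\iota(C)$, and $\phi_C$
  respects their pairing. Since $S$ is connected, it is obtained by
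  gluing up $Y'$. After an isotopy, $\phi_C$ extends to a homeomorphism
  $\Sigma\to S$ which induces $\iota$ on $C\cup\cC(Y)$.

\item[Superinjectivity]
  Use one of the maps $\phi_C$ to identify $S$ with $\Sigma$, so that
  $\iota$ fixes a reduced disk system. By the previous step, $\iota$
  maps reduced disk systems to cut systems. A cut system disjoint from
  a reduced disk system consists of meridians. Following sequences of
  disjoint systems, we see that $\iota$ maps every reduced disk system
  to a reduced disk system, and hence meridians to meridians.

  The previous step also shows that, for special $e$, the curve
  $\iota(e)$ bounds a one-holed torus containing $\iota(c_e)$. A
  meridian which crosses $\iota(c_e)$ must therefore cross $\iota(e)$.
  Thus, for any meridian $a$, a meridian which crosses a curve of
  $\sigma(a)$ crosses $\iota(a)$. Applying this twice, (d) shows that
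  $\iota(a)$ crosses $\iota(b)$ whenever $a$ crosses $b$.
\end{description}
  So $\iota$ is superinjective, and
  Theorem~\ref{thm:combinatorial}~ii) provides $\phi$. It is unique by
  Lemma~\ref{lem:faithful}.
\end{proof}

\section{Rigidity for Meridional Groups}\label{sec:rigidity}

We now combine the two preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Assume first that $\alpha$ takes values in $\Mcg_0(S)$. For a
  meridian $c$ put $A_c=\Gamma\cap\langle T_c\rangle$, an infinite
  cyclic group. For a block $W$ let $A_W$ be generated by the groups
  $A_c$ with $c\in\cC(W)$. Put $\sigma_x(c)=\sigma_{A_c}(x)$, and let
  $\cF_x(W)$ be the set of domains which lie in a large piece of $A_W$
  at $x$.

  We check the hypotheses of Theorem~\ref{thm:supports}. They consist
  of countably many conditions, so it suffices to verify each one
  almost everywhere. Properties (a) and (c) follow from
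  Proposition~\ref{prop:commute}. For (b), apply
  Proposition~\ref{prop:enter} to $A_W$, with $t$ a generator of $A_c$
  and $s$ a generator of $A_b$ for another curve $b$ of $W$.

  Suppose that (d) fails for $a,b$ on a set of positive measure. Choose
  a subset $U$ which satisfies Lemma~\ref{lem:returns} for $A_a$ and
  $A_b$. On $U$ these groups have no pieces, and
  $\sigma_x(a)\cup\sigma_x(b)$ is a fixed multicurve. All returns of
  both groups are mapped to multitwists about this multicurve. These
  commute, contradicting Lemma~\ref{lem:free}.

  Theorem~\ref{thm:supports} now shows that $S$ is homeomorphic to
  $\Sigma$, and provides $\phi(x)\in\Mcg^\pm(\Sigma)$ for almost every
  $x$. The map $\phi$ is measurable, since each of its countably many
  fibers is defined by countably many measurable conditions. For
  $\gamma\in\Gamma$ we have $\gamma A_c\gamma^{-1}=A_{\gamma c}$. So
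  \eqref{eq:natural} gives
  \[ \phi(\gamma x)(\gamma c)=\alpha(\gamma,x)\phi(x)(c) \]
  for every meridian $c$. By Lemma~\ref{lem:faithful}, we get
  $\alpha(\gamma,x)=\phi(\gamma x)\gamma\phi(x)^{-1}$.

  \smallskip
  We next prove uniqueness, for an arbitrary cocycle. If $\phi_1$ and
  $\phi_2$ both satisfy the conclusion, then $\psi=\phi_1^{-1}\phi_2$
  satisfies $\psi(\gamma x)=\gamma\psi(x)\gamma^{-1}$. Its law is a
  probability measure on a countable group which is invariant under
  conjugation by $\Gamma$. Each atom has a finite orbit, and so
  commutes with a power of every meridian twist. It then fixes every
  meridian, and is trivial by Lemma~\ref{lem:faithful}.

  \smallskip
  Finally, we remove the assumption on the values of $\alpha$. Let
  $Q=\Mcg^\pm(S)/\Mcg_0(S)$ carry the uniform measure, and choose coset
  representatives $r(q)$. Let $\Gamma$ act on $X\times Q$ by
  $\gamma(x,q)=(\gamma x,\alpha(\gamma,x)q)$. The cocycle
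  \[ \alpha'(\gamma,(x,q))=r(\alpha(\gamma,x)q)^{-1}\,\alpha(\gamma,x)\,r(q) \]
  takes values in $\Mcg_0(S)$. Its kernel restricts to that of $\alpha$
  on each $X\times\{q\}$, and so is amenable. Let $\phi'$ be the map
  obtained for $\alpha'$. Then $\phi(x,q)=r(q)\phi'(x,q)$ satisfies the
  conclusion for the pullback of $\alpha$ to $X\times Q$. Uniqueness
  over $X\times Q\times Q$ shows that $\phi(x,q)$ does not depend on
  $q$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alltwists}]
  Uniqueness and the reduction to $\Mcg_0(S)$ are as above. Now
  $\sigma_x(c)$ is defined for every curve $c$, and the proofs of (a)
  and (d) apply to all curves. Each nonseparating curve is an ordinary
  meridian of some handlebody bounded by $\Sigma$. Applying
  Theorem~\ref{thm:supports} to these handlebodies, we find that
  $S\cong\Sigma$, and that $\sigma_x(c)$ is a single nonseparating
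  curve whenever $c$ is nonseparating. By (a), (d) and
  Theorem~\ref{thm:combinatorial}~iii), the resulting map is induced by
  a class $\phi(x)$. For $g\geq3$ only the identity fixes all
  nonseparating curves, so we conclude from \eqref{eq:natural} as
  before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subgroups}]
  Suppose that actions on $\Omega$ define a measurable embedding of
  $\Gamma$ in $\Lambda$, and let $X$ be a fundamental domain for
  $\Lambda$. Let $\alpha(\gamma,x)\in\Lambda$ be the element which
  moves $\gamma x$ back into $X$. This is a cocycle over the induced
  action of $\Gamma$ on $X\cong\Lambda\backslash\Omega$. Its kernel is
  the restriction to $X$ of the orbit relation of $\Gamma$ on $\Omega$.
  That relation has a fundamental domain, so the kernel is amenable.

  Theorem~\ref{thm:main} gives a map $\phi$ with
  $\phi(\gamma x)^{-1}\Lambda=\gamma\phi(x)^{-1}\Lambda$. Hence
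  $\Gamma$ preserves a probability measure on the countable set
  $\Mcg^\pm(\Sigma)/\Lambda$, and has a finite orbit there. This says
  that $\psi\Gamma'\psi^{-1}<\Lambda$ for some $\psi$ and some finite
  index subgroup $\Gamma'<\Gamma$. The converse holds because
  measurable embeddings can be composed, and a group is measure
  equivalent to its finite index subgroups.

  Finally, a nontrivial power of a Dehn twist lies in $\Hg$ only if the
  curve is a meridian \cite[Theorem~1.11]{Oer}. If $\Lambda<\Hg^\pm$,
  then $\psi$ therefore maps meridians to meridians, and so extends
  over $V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orbits}]
  The equation $f(\gamma x)=\alpha(\gamma,x)f(x)$ defines a cocycle.
  Partition $X$ into countably many Borel sets on which $f$ is
  injective. The kernel of $\alpha$ is trivial on each of them, and
  hence amenable. With $\phi$ as in Theorem~\ref{thm:main}, the map
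  $f'(x)=\phi(x)^{-1}f(x)$ is equivariant.
\end{proof}

\section{Flexibility in Genus Two}\label{sec:flexible}

Let $V$ have genus two. Consider the bipartite graph whose vertices are
the pairs and the triples of disjoint nonseparating meridians, with
edges given by inclusion. This graph is a tree \cite{CM}. We obtain the
desired automorphism by bending along one of its edges.

\begin{proof}[Proof of Theorem~\ref{thm:flexible}]
  Each meridian twist fixes a reduced disk system, and hence a vertex
  of the tree. As these twists generate $\mathcal T_2$, the quotient
  graph is a tree as well. Fix a triple $\{a,b,c\}$, and let
  $\varepsilon$ be the edge joining it to $\{a,b\}$. Collapsing all
  edges outside the orbit of $\varepsilon$ gives a splitting
  \[ \mathcal T_2=G_1*_AG_2. \]
  Here $A$ is the stabilizer of $\varepsilon$, and $G_1$ is the factor
  on the side of $\{a,b\}$.

  The twist group fixes the homology class of every oriented meridian.
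  An element of $A$ thus fixes $a,b,c$ with their orientations, and so
  $A=\langle T_a,T_b,T_c\rangle$ is Abelian. There is therefore an
  automorphism $f$ of $\mathcal T_2$ which is conjugation by $T_c$ on
  $G_1$ and the identity on $G_2$.

  Orient the curves so that $[a]=[b]+[c]$, and choose a meridian $a'$
  disjoint from $b,c$ with $[a']=[b]-[c]$. Comparing homology classes,
  we see that no edge of the path
  \[ \{a,c\},\quad\{a,b,c\},\quad\{b,c\},\quad\{a',b,c\},\quad\{a',b\} \]
  lies in the orbit of $\varepsilon$. So $G_2$ contains the twists
  about all curves disjoint from one of $\{a,c\}$, $\{b,c\}$ and
  $\{a',b\}$. These curves include $a,b,c$, and a curve crossing each
  of the three.

  Suppose that $f$ agrees with conjugation by
  $\phi\in\Mcg^\pm(\Sigma_2)$ on a finite index subgroup. Then $\phi$
  fixes all the curves just listed. A power of $\phi$ is a multitwist
  about $a,b,c$, and it must be trivial. On the other hand, $\phi$ acts
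  as $T_c$ on the curves of $\Sigma_2-(a\cup b)$, since their twists
  lie in $G_1$. So $\phi$ has infinite order, a contradiction.
\end{proof}

\end{document}
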